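# A short proof of the C-3PO theorem by random contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Narang's C-3PO theorem gives approximate counting and sampling algorithms for low-temperature spin models, including the ferromagnetic Potts model, on graphs of low threshold rank. Its proof finds the dominant configurations by subspace enumeration, active regression, spectral sampling and a local search. We replace all four by one random contraction procedure, whose analysis is a geometric series. The resulting proof is self-contained and gives the theorem at full strength. It uses the spectrum only through the easy direction of the higher-order Cheeger inequality, so threshold rank can be replaced by a combinatorial parameter that is never larger.

## 1. Introduction

### 1.1 The theorem

Let $G=(V,E)$ be a graph with $n$ vertices, degrees $d_v$ and minimum degree $\delta\ge1$, so that its normalized Laplacian is defined. The *threshold rank* $k_\eta(G)$ is the number of eigenvalues of this matrix strictly below $\eta$. For $S\subseteq V$, let $\operatorname{vol}S=\sum_{v\in S}d_v$, let $\partial S$ be the set of edges with exactly one end in $S$, and let $N[S]$ consist of $S$ and its neighbours. Connected sets are nonempty by convention.

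A *pairwise cut-based model* specifies, for each edge, which pairs of spins from $[q]$ are permitted at its ends. A configuration $z\in[q]^V$ is *feasible* if every edge carries a permitted pair. An edge is *cut* by $z$ if its ends have different spins, and $c(z)$ is the number of cut edges. The *monochromatic components* of $z$ are the components of $G$ after the cut edges are deleted. Put

$$w(z)=e^{-\theta c(z)}\,\mathbf 1\{z\text{ feasible}\},\qquad Z=\sum_z w(z),\qquad \mu=w/Z .$$

The weight $w(\mathcal A)$ of a set of configurations is the sum of their weights.

An *$\varepsilon$-approximate counting algorithm* returns a number in $[(1-\varepsilon)Z,(1+\varepsilon)Z]$ with probability at least $3/4$. An *$\varepsilon$-approximate sampling algorithm* returns a configuration whose law is within $\varepsilon$ of $\mu$ in total variation. We may assume $0<\varepsilon<1/2$.

The hypotheses have parameters $R\in\mathbb Z_{\ge0}\cup\{\infty\}$ and $B\ge0$. Let $G_{v,R}$ be the subgraph induced by the vertices within distance $R$ of $v$; for $R=\infty$ this is the component of $v$.

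* **(H1)** Every constant configuration is feasible.
* **(H2)** In a feasible configuration, recolouring a monochromatic component with the spin of a neighbour outside it preserves feasibility.
* **(H3)** Each pair $(v,i)\in V\times[q]$ has a *type* $t(v,i)$, and the following hold.
  * **(a)** If $t(v,i)=t(v',i')$, there are an isomorphism $\pi:G_{v,R}\to G_{v',R}$ preserving degrees in $G$ and a permutation $\sigma$ of $[q]$, with $\pi(v)=v'$ and $\sigma(i)=i'$. For every edge $xy$ of $G_{v,R}$, a pair $(a,b)$ is permitted at $(x,y)$ if and only if $(\sigma a,\sigma b)$ is permitted at $(\pi x,\pi y)$.
  * **(b)** Let $n_\tau(z)=|\{v:t(v,z_v)=\tau\}|$. There is a constant configuration $z_0$ such that $\sum_\tau|n_\tau(z)-n_\tau(z_0)|\le B\,c(z)$ for every feasible $z$.

In place of (b), Narang assumes $n_\tau(z)-n_\tau(z_0)=\sum_{uv\in E}a_{uv,\tau}(z_u,z_v)$ for feasible $z$, where $\sum_\tau|a_{uv,\tau}(i,j)|\le B\,\mathbf 1\{i\ne j\}$ on permitted pairs. This implies (b) by the triangle inequality.

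**Theorem 1** (Narang [N26, Theorem 2.2]). *Fix $q\ge2$, $\eta\in(0,1]$ and $B\ge0$. There is $\theta_0(q,\eta,B)$ such that the following holds for every $k\ge1$, every $R$ and every fixed $\theta\ge\theta_0$. Models satisfying (H1)–(H3) on graphs with $k_\eta(G)\le k$ admit $\varepsilon$-approximate counting and sampling in time*

$$\exp\!\big(O(k+ne^{-\delta R})\big)\operatorname{poly}(n,1/\varepsilon).$$

For example, the ferromagnetic Potts model permits all pairs. It satisfies the hypotheses on every graph with $t(v,i)=v$, $R=\infty$ and $B=0$, so the term $ne^{-\delta R}$ vanishes.

Call a set $S$ **sparse** if $|\partial S|<\phi\operatorname{vol}S$, where $\phi\in(0,1]$ is a parameter. We prove the following.

**Theorem 2.** *Suppose that $G$ has no $k+1$ pairwise disjoint sparse sets, that the model satisfies (H1)–(H3), and that*

$$\theta\ \ge\ \max\Big\{\frac q\phi\log(288q),\ \ \frac{14}{\sqrt\phi}+2+\frac B2\Big\}.\tag{1}$$

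*Then $\varepsilon$-approximate counting and sampling are possible in time $\exp(O(k+n3^{-\delta R}))\operatorname{poly}(n,1/\varepsilon)$. The implied constants depend only on $q$.*

The algorithms are given the model and $\phi,k,R$, but not the types. Operations on real numbers are counted at unit cost.

*Proof of Theorem 1 from Theorem 2.* This is the easy direction of the higher-order Cheeger inequality (see [LOT14]). Take $\phi=\eta/2$, and let $S_1,\dots,S_s$ be disjoint sparse sets. Every nonzero $f=\sum_i b_i\mathbf 1_{S_i}$ satisfies

$$\sum_{uv\in E}(f_u-f_v)^2\le2\sum_i b_i^2|\partial S_i|<\eta\sum_v d_vf_v^2 .$$

These functions span a space of dimension $s$, so the min–max principle gives $s\le k_\eta(G)$. ∎

With $\phi=\eta/2$, the threshold (1) is smaller than the explicit $\theta_0$ in [N26, §5.4], so the whole temperature range of that paper is covered.

### 1.2 Previous work

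Helmuth, Perkins and Regts [HPR20] introduced low-temperature algorithms based on polymer models. Jenssen, Keevash and Perkins [JKP20] applied them to expanders, and [CDFKPY22] sharpened the results for the Potts model. Carlson, Davies and Kolla [CDK20] treated bounded-degree graphs under a small-set expansion condition, with an inverse temperature that grows with the number of small eigenvalues. Theorem 1 needs no degree bound, and its temperature is independent of $k$.

Liu and Yin [LY26] have since given subexponential algorithms for #BIS and the ferromagnetic Potts model on all graphs. Their bounds do not give polynomial time for small $k$, and do not imply Theorem 1. We know of no proof of Theorem 1 other than Narang's.

### 1.3 What is new

We keep Narang's plan: cover the configurations by neighbourhoods of "stable" reference configurations, find the references that matter, and correct for overlaps. The main difficulty is finding the references.

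Our new ingredient is **Lemma 3**. It gives a polynomial-time random procedure that outputs each stable configuration $h$ with probability at least $q^{-k}e^{-7c(h)/\sqrt\phi}$. The two proofs compare as follows.

| Task | In [N26] | Here |
|---|---|---|
| Find the references | Enumeration in a low eigenspace using the active regression theorem of Chen and Price [CP19]; rounding; sampling roots from the spectral projector; a search over connected corrections (§§4.2, 5.1, 5.2) | Lemma 3 |
| Show that they suffice | A cut budget, a count of the references within it, and a tail sum (§§5.2, 5.4) | The one-line estimate (10) |
| Expand around a reference | Infinite cluster expansion, Ursell functions, the tree–graph inequality and the Kotecký–Preiss condition (§§4.1, 5.3) | A finite inclusion–exclusion sum (Lemma 5) |

Random contraction is due to Karger [K93], and was used to count Potts colourings of expanders in [CDFKPY22]. Letting each piece choose its own outgoing edge recalls Borůvka's algorithm and the out-contractions of [GNT20].

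The rest of the proof adapts known ideas:

* Lemma 4, the count of connected sets by volume, and the two-step comparison in Lemma 7 follow [N26].
* Lemma 5 combines the Möbius inversion of [KP86] with Dobrushin's inductive and analytic argument [D96]; see also [BFP10].
* Lemma 6 is the method of [HPR20].
* Overlaps are handled as in [KLM89].

All of these are proved in full below. No result from the cited papers is used as a black box.

From now on we assume the hypotheses of Theorem 2.

## 2. Random contraction

Call a configuration **stable** if all its monochromatic components are sparse.

The following procedure paints the vertices with spins. It keeps the unpainted vertices partitioned into *blocks*. Volumes and boundaries are always measured in $G$.

> **Contract.** Start with every vertex unpainted and in its own block. While a block remains, select a block $S$ of minimum volume, breaking ties by a fixed rule.
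>
> 1. If $S$ is sparse, paint all of $S$ with one uniformly random spin.
> 2. Otherwise, pick a uniformly random edge $uv\in\partial S$, with $u\in S$. If $v$ is painted, paint $S$ with the spin of $v$. If not, merge $S$ with the block of $v$.

Each step reduces the number of blocks by one, so there are $n$ steps. Let $P(h)$ be the probability that the final painting is $h$.

**Lemma 3.** *Every stable $h$ satisfies $P(h)\ge q^{-k}e^{-7c(h)/\sqrt\phi}$.*

*Proof.* Call a step *good* if it uses rule 1 and paints $S$ as $h$ does, or uses rule 2 and picks an edge not cut by $h$. As long as all steps are good, every block is a connected set on which $h$ is constant, and every painted vertex has its spin in $h$. So a run of good steps outputs $h$.

Consider a step preceded only by good steps. Let $g$ be the conditional probability, given the history, that it is good. Under rule 1 we have $g=1/q$.

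Under rule 2, let $m=|\partial S|\ge\phi\operatorname{vol}S$, and let $x$ be the number of edges of $\partial S$ cut by $h$. Then $x\le m-1$, since otherwise $S$ would be a monochromatic component of $h$, and hence sparse. Thus $g=1-x/m>0$. The inequality $\log y\le\sqrt y-1/\sqrt y$, valid for $y\ge1$, gives

$$\log\frac1g=\log\frac m{m-x}\le\frac{x}{\sqrt{m(m-x)}}\le\frac{x}{\sqrt{\phi\operatorname{vol}S}} .$$

Pay for this by charging $(\phi\operatorname{vol}S)^{-1/2}$ to each of these $x$ edges, at its end in $S$.

Whenever the block of a vertex $u$ is selected, either $u$ is painted or its block merges with one of at least the same volume. So the successive selected blocks containing $u$ have volumes at least $1,2,4,\dots$. Over a whole run, each of the $2c(h)$ ends of cut edges is therefore charged at most

$$\phi^{-1/2}\sum_{j\ge0}2^{-j/2}<3.5\,\phi^{-1/2}.$$

Rule 1 is used at most $k$ times, because the sets it paints are disjoint and sparse. Hence along every run of good steps the conditional probabilities $g_1,\dots,g_n$ satisfy

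$$g_1\cdots g_n\ge q^{-k}e^{-7c(h)/\sqrt\phi}.$$

Finally, run the procedure with each step in turn conditioned on being good. This defines a probability distribution $Q$ on the runs of good steps. In the original procedure, such a run $\omega$ has probability $Q(\omega)\,g_1(\omega)\cdots g_n(\omega)$. Summing over $\omega$ proves the lemma. ∎

## 3. Stable configurations cover everything

Put $\alpha=\phi/q$ and $D(h,z)=\{v:h_v\ne z_v\}$. Let $h$ be feasible. For a component $T$ of $D(h,z)$, let $z^T$ equal $z$ on $T$ and $h$ elsewhere.

The weight $w$ is a product of edge factors. Each edge meets at most one component $T$, and if it does, then $z$ and $z^T$ agree at both its ends. Hence

$$\frac{w(z)}{w(h)}=\prod_T\frac{w(z^T)}{w(h)} .\tag{2}$$

For a connected set $T$, let $\mathcal P_h(T)$ be the set of feasible $y$ with

$$D(h,y)=T\qquad\text{and}\qquad c(y)\ge c(h)+\alpha\operatorname{vol}T .$$

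The **basin** of $h$ is

$$\Omega_h=\{z:\ z^T\in\mathcal P_h(T)\text{ for every component }T\text{ of }D(h,z)\}.$$

It contains $h$, and membership in it can be tested in polynomial time.

**Lemma 4.** *Every feasible $z$ lies in the basin of a feasible stable $h$.*

*Proof.* Choose a feasible $h$ minimizing $c(h)+\alpha\operatorname{vol}D(h,z)$.

Let $T$ be a component of $D(h,z)$. By (2), $z^T$ is feasible, and $D(z^T,z)=D(h,z)\setminus T$. Minimality gives $c(z^T)\ge c(h)+\alpha\operatorname{vol}T$. So $z\in\Omega_h$.

Let $C$ be a monochromatic component of $h$. If $\partial C$ is empty, then $C$ is sparse. Otherwise some spin appears at the outer end of at least $|\partial C|/(q-1)$ edges of $\partial C$. Recolouring $C$ with this spin is feasible by (H2). It lowers $c(h)$ by at least $|\partial C|/(q-1)$ and raises $\operatorname{vol}D(h,z)$ by at most $\operatorname{vol}C$. Minimality gives $|\partial C|\le(q-1)\alpha\operatorname{vol}C<\phi\operatorname{vol}C$. ∎

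## 4. The weight of a basin

### 4.1 A local expansion

At most $2^m$ connected sets $T$ of volume at most $m$ contain a given vertex $v$, and they can be listed in time $2^m\operatorname{poly}(n)$. To see this, grow $T$ from $\{v\}$. Repeatedly take the first unexamined outside neighbour of the current set, record in one bit whether it lies in $T$, and add it if it does. The examined vertices are those of $N[T]\setminus\{v\}$. Each has a neighbour in $T$, so

$$|N[T]\setminus\{v\}|\le\operatorname{vol}T .\tag{3}$$

The bits, padded to length $m$, determine $T$. It follows that for every integer $L\ge0$,

$$\sum_{\substack{T\ni v\text{ connected}\\ \operatorname{vol}T>L}}6^{-\operatorname{vol}T}\le\sum_{m>L}3^{-m}=\tfrac12\,3^{-L}.\tag{4}$$

Fix a feasible $h$, not necessarily stable. For connected $T$ put $a_h(T)=w(\mathcal P_h(T))/w(h)$. By (1) and $|T|\le\operatorname{vol}T$,

$$a_h(T)\le q^{|T|}e^{-\theta\alpha\operatorname{vol}T}\le288^{-\operatorname{vol}T}.\tag{5}$$

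For any $D\subseteq V$, let $a_h(D)$ be the product of $a_h(T)$ over the components $T$ of $D$. Define

$$\Xi_h(U)=\sum_{D\subseteq U}a_h(D),\qquad \psi_h(W)=\sum_{U\subseteq W}(-1)^{|W\setminus U|}\log\Xi_h(U).$$

By (2), $w(h)\,\Xi_h(U)$ is the weight of the configurations in $\Omega_h$ that agree with $h$ outside $U$. In particular, $w(\Omega_h)=w(h)\,\Xi_h(V)$.

For $v\in U$, splitting according to the component of $D$ containing $v$, if there is one, gives

$$\Xi_h(U)=\Xi_h(U-v)+\sum_{\substack{T\text{ connected}\\ v\in T\subseteq U}}a_h(T)\,\Xi_h(U\setminus N[T]).\tag{6}$$

**Lemma 5.** *For all $U,W\subseteq V$,*

$$\log\Xi_h(U)=\sum_{W'\subseteq U\text{ connected}}\psi_h(W')\qquad\text{and}\qquad|\psi_h(W)|\le6^{-\operatorname{vol}W}.$$

*Proof.* We drop the subscript $h$. Möbius inversion gives $\log\Xi(U)=\sum_{W\subseteq U}\psi(W)$, and $\psi(\varnothing)=0$. Suppose $W$ splits into nonempty parts $W_1,W_2$ with no edge between them. Then $\log\Xi(U)=\log\Xi(U\cap W_1)+\log\Xi(U\cap W_2)$ for $U\subseteq W$. Each of the two terms has alternating sum zero, so $\psi(W)=0$. This proves the identity.

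For the bound, let $x\in\mathbb C$ with $|x|\le24$. Define $\Xi_x$ by replacing each $a(D)$ with $a(D)x^{\operatorname{vol}D}$. The recursion (6) holds for these weights too. We claim that

$$|\Xi_x(U)-\Xi_x(U-v)|\le\tfrac12|\Xi_x(U-v)|\qquad(v\in U).\tag{7}$$

Use induction on $|U|$. By the induction hypothesis, deleting a vertex from a proper subset of $U$ at most doubles $|\Xi_x|$. So (3) gives $|\Xi_x(U\setminus N[T])|\le2^{\operatorname{vol}T}|\Xi_x(U-v)|$ for each $T$ in (6). By (5), the left side of (7) is then at most

$$|\Xi_x(U-v)|\sum_{T\ni v\text{ connected}}\Big(\frac{2\cdot24}{288}\Big)^{\operatorname{vol}T}.$$

The sum is at most $1/2$ by (4), which proves (7).

Since $\Xi_x(\varnothing)=1$, it follows that $\Xi_x(U)$ is a product of $|U|$ ratios, each within $1/2$ of $1$. Adding their principal logarithms defines $\log\Xi_x(U)$ as a holomorphic function on $|x|\le24$. It has modulus at most $|U|$, vanishes at $x=0$, and is real at $x=1$. The corresponding alternating sum $\psi_x(W)$ therefore satisfies

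$$|\psi_x(W)|\le2^{|W|}|W|\le4^{\operatorname{vol}W}.$$

For $x$ near $0$, the series for $\log(1+y)$ gives

$$\log\Xi_x(U)=\sum_{\ell\ge1}\frac{(-1)^{\ell-1}}{\ell}\sum_{\varnothing\ne D_1,\dots,D_\ell\subseteq U}\ \prod_{i=1}^\ell a(D_i)\,x^{\operatorname{vol}D_i}.$$

In the alternating sum over $U\subseteq W$, a tuple $(D_1,\dots,D_\ell)$ cancels unless its union is $W$. So $\psi_x(W)$ vanishes to order at least $\operatorname{vol}W$ at $x=0$. The maximum principle, applied to $\psi_x(W)/x^{\operatorname{vol}W}$ on $|x|\le24$, gives $|\psi_1(W)|\le(4/24)^{\operatorname{vol}W}$. ∎

### 4.2 Counting and sampling in one basin

**Lemma 6.** *Given a feasible $h$ and $0<\xi<1/2$, in time $\operatorname{poly}(n,1/\xi)$ one can compute $w(\Omega_h)$ deterministically to relative error $\xi$, and sample from $\mu(\cdot\mid\Omega_h)$ to total variation error $\xi$.*

*Proof.* Restrict the sum in Lemma 5 to sets of volume at most $L$. By (4), this changes $\log\Xi_h(U)$ by at most $n3^{-L}$. At most $n2^L$ terms remain, and each can be computed from its definition in time $(2q)^L\operatorname{poly}(n)$. Taking $U=V$ and $L=O(\log(n/\xi))$ gives the first claim.

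Here is an exact sampler. Start with $U=V$ and $z=h$. While $U$ is nonempty, take its first vertex $v$, and choose a term on the right of (6) with probability proportional to its value.

* If the first term is chosen, delete $v$ from $U$.
* If the term of $T$ is chosen, draw $y\in\mathcal P_h(T)$ with probability proportional to $w(y)$. Copy its spins on $T$ into $z$, and delete $N[T]$ from $U$.

The probabilities telescope. By (2), each $z\in\Omega_h$ is output with probability $w(z)/(w(h)\Xi_h(V))$.

To make the sampler efficient, omit the terms with $\operatorname{vol}T>L$, and use the above approximations of $\Xi_h$ in the others. The term of $T$ has probability at most $a_h(T)$, so the omitted terms have total probability at most $3^{-L}$, by (4) and (5). The remaining terms change by factors between $e^{-n3^{-L}}$ and $e^{n3^{-L}}$. Thus each of the at most $n$ steps changes by $O(n3^{-L})$ in total variation, and $y$ can be drawn by enumerating at most $q^L$ possibilities. Again $L=O(\log(n/\xi))$ suffices. ∎

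### 4.3 Basins with large cuts are light

Put $\rho=3^{-\delta R}$, with $\rho=0$ if $R=\infty$.

**Lemma 7.** *Every feasible $h$ satisfies $\mu(\Omega_h)\le\exp\big(2n\rho-(\theta-2-B/2)\,c(h)\big)$.*

*Proof.* Share each term of Lemma 5 equally among its vertices:

$$p_v(h)=\sum_{W\ni v\text{ connected}}\frac{\psi_h(W)}{|W|},\qquad\text{so that}\qquad\log\Xi_h(V)=\sum_vp_v(h).$$

By (4), $|p_v(h)|\le1/2$. Write $\bar\imath$ for the constant configuration with spin $i$, which is feasible by (H1), and put $p(v,i)=p_v(\bar\imath)$.

For feasible $h$, the weights $a_h(T)$ with $T\subseteq W$ are determined by the edges meeting $W$, their permitted pairs, and the spins of $h$ on $N[W]$. They are unchanged if vertices and spins are renamed. The same is therefore true of $\psi_h(W)$. We use this twice.

First, let $X$ be the set of endpoints of edges cut by $h$. If a connected $W$ avoids $X$, then $h$ has a single spin $i$ on $N[W]$, so $\psi_h(W)=\psi_{\bar\imath}(W)$. Hence, by Lemma 5 and (4),

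$$\sum_v|p_v(h)-p(v,h_v)|\le\sum_{\substack{W\text{ connected}\\ W\cap X\ne\varnothing}}2\cdot6^{-\operatorname{vol}W}\le|X|\le2c(h).\tag{8}$$

Second, suppose $t(v,i)=t(v',i')$, and take $\pi,\sigma$ from (H3a). A connected $W\ni v$ of volume at most $\delta R$ has at most $R$ vertices, so all edges meeting it lie in $G_{v,R}$. The same holds at $v'$. Thus $W\mapsto\pi(W)$ matches the terms of volume at most $\delta R$ in $p(v,i)$ bijectively with those in $p(v',i')$, and matched terms are equal. Bounding the other terms by (4) gives

$$|p(v,i)-p(v',i')|\le\rho.\tag{9}$$

For each type $\tau$, let $p_\tau$ be the value of $p(v,i)$ at one pair of that type. By (8) and (9), every feasible $h$ satisfies

$$\Big|\log\Xi_h(V)-\sum_\tau n_\tau(h)\,p_\tau\Big|\le2c(h)+n\rho .$$

Apply this to $h$ and to $z_0$, and use (H3b) and $|p_\tau|\le1/2$. This gives

$$\log\Xi_h(V)-\log\Xi_{z_0}(V)\le(2+B/2)\,c(h)+2n\rho .$$

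The lemma follows, since $w(\Omega_h)=e^{-\theta c(h)}\Xi_h(V)$ and $Z\ge w(\Omega_{z_0})=\Xi_{z_0}(V)$. ∎

## 5. Proof of Theorem 2

**Choosing the references.** Put $M=q^{2k}e^{2n\rho}$. By (1), we have $\theta-2-B/2\ge14/\sqrt\phi$. Lemmas 3 and 7 therefore give

$$\mu(\Omega_h)\le M\,P(h)^2\qquad\text{for every feasible stable }h .$$

Run Contract independently $K=\lceil100M/\varepsilon^2\rceil$ times. Let $h_1,\dots,h_s$ be the feasible outputs together with one constant configuration, so that $1\le s\le K+1$. Let $\Omega=\bigcup_i\Omega_{h_i}$. By Lemma 4 and the inequality $(1-p)^K\le1/(Kp)$,

$$\mathbb E\,[1-\mu(\Omega)]\le\sum_{h\text{ feasible, stable}}\mu(\Omega_h)\,(1-P(h))^K\le\frac MK\sum_hP(h)\le\frac{\varepsilon^2}{100}.\tag{10}$$

By Markov's inequality, $\mu(\Omega)\ge1-\varepsilon/10$ except with probability at most $\varepsilon/10$.

**Correcting for overlaps.** Fix the list, and put $\Sigma=\sum_iw(\Omega_{h_i})$. An *ideal trial* has three steps.

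1. Choose $i$ with probability $w(\Omega_{h_i})/\Sigma$.
2. Draw $z$ from $\mu(\cdot\mid\Omega_{h_i})$.
3. Accept if $z\notin\Omega_{h_j}$ for all $j<i$.

Each $z\in\Omega$ is drawn and accepted with probability exactly $w(z)/\Sigma$. So an accepted sample has law $\mu(\cdot\mid\Omega)$, and the acceptance probability is $p=w(\Omega)/\Sigma\ge1/s$.

Run $J=\lceil1000s/\varepsilon^3\rceil$ independent trials, and let $\bar p$ be the fraction accepted. By Chebyshev's inequality, $|\bar p/p-1|\le\varepsilon/10$ except with probability at most $100/(\varepsilon^2Jp)\le\varepsilon/10$. On this event some trial is accepted.

The algorithm performs these trials using Lemma 6 with $\xi=\varepsilon/(30J)$. In total variation, this changes the choice of $i$ by at most $2\xi$ and the draw of $z$ by at most $\xi$. So the actual and ideal sequences of trials can be coupled to agree except with probability at most $3\xi J=\varepsilon/10$.

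**Sampling.** Return the first accepted configuration, or a constant configuration if there is none. There are four sources of error: a bad list, no acceptance, failure of the coupling, and the difference between $\mu(\cdot\mid\Omega)$ and $\mu$. Each contributes at most $\varepsilon/10$, so the output law is within $\varepsilon$ of $\mu$.

**Counting.** Return $\widehat Z=\widehat\Sigma\,\bar p$, where $\widehat\Sigma$ is the sum of the computed basin weights. Then

$$\frac{\widehat Z}{Z}=\frac{\widehat\Sigma}{\Sigma}\cdot\frac{\bar p}{p}\cdot\mu(\Omega).$$

Except with probability at most $3\varepsilon/10<1/4$, all three factors are within $\varepsilon/10$ of $1$. Their product is then within $\varepsilon$ of $1$.

**Running time.** The numbers $K$, $J$ and $1/\xi$ are polynomial in $M$ and $1/\varepsilon$. By Lemma 6, the total time is

$$\operatorname{poly}(n,M,1/\varepsilon)=\exp\!\big(O(k+n3^{-\delta R})\big)\operatorname{poly}(n,1/\varepsilon),$$

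with constants depending only on $q$. This proves Theorem 2, and with it Theorem 1. ∎
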